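\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[Elementary analysis of growing series-parallel networks]{Elementary analysis of degrees and path lengths in growing series-parallel networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Kuba and Panholzer on the degree of the poles and the length of a random source-to-sink path in Mahmoud's two growth models for series-parallel networks. The main observation is that undoing one growth step turns a random path into a random path of the smaller network. For the Bernoulli model this leads in one line to a product identity. Its values at negative integers give the exact joint distribution of path length and source degree, and its values at non-negative integers give the Mittag-Leffler limit laws. The same one-step argument, applied to a formal power series, yields both limit laws for the binary model.
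\end{abstract}

\maketitle

\section{Introduction}

A series-parallel network is a directed multigraph that arises from a single edge by repeated doublings: an edge either receives a parallel twin or is subdivided into two edges in series. The endpoints of the initial edge are the poles of the network, called source and sink, and the number of edges is its size. Two basic measures of its shape are the degree of a pole and the length of the path taken by a random walk from the source to the sink.

Degrees in uniformly random series-parallel graphs were studied by Drmota, Gim\'enez and Noy~\cite{DGN}. Mahmoud~\cite{Mah13,Mah14} proposed to grow the network instead, by doubling a random edge in each step. The kind of doubling is decided by a coin in his Bernoulli model and by an out-degree constraint in his binary model. Using urns, he found the exact distribution of the degree of a pole in the first model and the expected path length in the second. The limit laws for both quantities in both models are due to Kuba and Panholzer~\cite{KP}, who encode the networks by increasing trees and study non-linear differential equations for generating functions. The random path in the Bernoulli model needs a separate argument there. They derive a non-linear recurrence in three indices, convert it into a functional-differential equation, and guess the solution from a study of the leftmost path. They point out that they know no simple symmetry argument for the resulting equidistribution of the two path lengths, and we are not aware of another proof.

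In this note we prove these distributional results in full, namely Theorem~3.1, Proposition~3.3 and Theorems~3.4, 4.1 and~4.2 of~\cite{KP}, by looking at a single growth step. Section~\ref{sec:models} supplies the symmetry argument. In Section~\ref{sec:Bernoulli} it shows at once that the path length $L_n$ and the source degree $D_n$ in the Bernoulli model with parameter $p=1-q$ satisfy
\[
  \E\left(\binom{L_n-1+s}{L_n-1}\binom{D_n-1+t}{D_n-1}\right)=\binom{n-1+qs+pt}{n-1}
\]
for all $s$ and $t$. Exact distributions and limit laws, including a joint limit law, follow by substituting integers. No trees, generating functions or differential equations are used for this model. Section~\ref{sec:binary} obtains the two theorems on the binary model from one calculation, without solving differential equations and without singularity analysis. We do not treat the other topics of~\cite{KP}, which are the expected number of paths and the modified growth rules.

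Several ingredients are known from other contexts. Taken alone, $D_n$ evolves like the number of tables in a Chinese restaurant process, or the root cluster for percolation on a random recursive tree. Its Mittag-Leffler limit has been obtained by martingales and by embedding in a Yule process; see \cite[Theorem~3.8]{Pit} and~\cite{BF,BB}. The case $s=0$ of the identity above amounts to the defining relation of the generalized factorial coefficients~\cite{Cha}. M\"ohle~\cite[Lemma~3.1]{Moe} deduces it from explicit probabilities and then uses the method of moments as we do, and rising factorial moments are a standard tool for triangular urns~\cite{KPmom}. So for the degree alone we claim no new ingredient; the proof is short because the identity comes first and the probabilities are read off from it. Our contribution is Lemma~\ref{lem:projection}, which makes the random path as easy as the degree. It rests on the martingale property of P\'olya's urn. A random walk is also built together with a growing network, of a different kind, in~\cite[Section~5.1]{BLS}. Finally, Section~\ref{sec:binary} combines the use of polynomial eigenfunctions for urns, as in Pouyanne~\cite{Pou}, with differential systems of the type found in~\cite{FDP,CPS}.

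\section{Series-parallel networks and projection of random paths\label{sec:models}}

\subsection{Bernoulli model and binary model}

The network $G_1$ is one edge, directed from the source to the sink. To obtain $G_{n+1}$ from $G_n$, pick one of the $n$ edges uniformly at random, say $e=(x,y)$, and double it. A \emph{parallel} doubling adds a twin edge $(x,y)$ immediately to the right of $e$. A \emph{serial} doubling puts in place of $e$ two edges $(x,z)$ and $(z,y)$ through a new node $z$.

In the \emph{Bernoulli model} the doubling is parallel with probability $p\in(0,1)$ and serial with probability $q=1-p$, independently of everything else. In the \emph{binary model} it is parallel if $x$ has out-degree $1$ and serial if $x$ has out-degree $2$.

\subsection{Projection of a random path}

A \emph{random path} starts at the source and leaves each node by a uniformly chosen outgoing edge until it reaches the sink. Its length is its number of edges. Since the network is acyclic, we may make all choices in advance: every node other than the sink independently \emph{points} to a uniform outgoing edge, and the path follows the pointers. The \emph{leftmost path} always takes the leftmost outgoing edge.

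Each source-to-sink path in $G_{n+1}$ has a \emph{projection} to $G_n$, obtained by reading the twin of $e$, or the pair $(x,z),(z,y)$, as $e$. We define the \emph{site} of the growth step to be the edge $e$ if the doubling is serial, and the node $x$ if it is parallel. In the parallel case the site thus forgets which of the edges leaving $x$ was doubled. This matters, because the projected path favours the doubled edge.

\begin{lemma}\label{lem:projection}
In either model, let $\Pi'$ be a random path in $G_{n+1}$ and let $\Pi$ be its projection. Given $G_n$, the path $\Pi$ is a random path in $G_n$ and is independent of the site.
\end{lemma}

\begin{proof}
We condition on $G_n$ and on the site, and show that $\Pi$ is a random path in $G_n$. If the site is an edge this is clear, since the walk has no choice at the new node.

Let the site be a node $x$, of out-degree $d$ in $G_n$. The probability of a parallel doubling is the same for all $d$ edges leaving $x$, so $e$ is uniform among them. Hence the pointer of $x$ in $G_{n+1}$ projects to any prescribed one of these edges with probability
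\[
  \frac1d\cdot\frac{2}{d+1}+\frac{d-1}{d}\cdot\frac{1}{d+1}=\frac1d .
\]
All other nodes keep their outgoing edges, and their pointers are chosen independently of $e$ and of the pointer of $x$. So the projected pointers are independent and uniform, and $\Pi$ follows them.
\end{proof}

\section{Bernoulli edge-duplication growth model\label{sec:Bernoulli}}

\subsection{Degree of the poles}

For integers $m\ge1$ and real $s$ we put
\[
  g_m(s):=\prod_{k=1}^{m-1}\Big(1+\frac sk\Big)=\binom{m-1+s}{m-1}.
\]
Negative arguments will give probabilities, through
\begin{equation}\label{eqn:negative}
\begin{split}
  g_k(-1-x)&=(-1)^{k-1}\binom{x}{k-1},\\
  \mathbf 1_{\{k=m\}}&=\sum_{j=0}^{m-1}(-1)^j\binom{m-1}{j}g_k(-1-j).
\end{split}
\end{equation}
The first formula is immediate from the product, and the second is then the binomial inversion formula $\sum_j(-1)^j\binom Mj\binom jK=(-1)^K\mathbf 1_{\{K=M\}}$. Non-negative arguments will give moments, through
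\begin{equation}\label{eqn:positive}
  r!\,g_m(r)=m(m+1)\cdots(m+r-1),\qquad g_n(s)\sim\frac{n^s}{\Gamma(s+1)}\quad(n\to\infty),
\end{equation}
for integers $r\ge0$ and real $s\ge0$. The last relation is Euler's limit formula for the Gamma function.

We use the method of moments in its usual form \cite[Sections~29 and~30]{Bil}. Suppose that all mixed moments of a sequence of random vectors converge, and that the limits of total order $r\ge1$ are bounded in absolute value by $C^r r!$ for a constant $C$. Then the vectors converge in distribution to the unique law having these limits as its moments. The law $\text{Mittag-Leffler}(p)$ is defined by its moments $r!/\Gamma(rp+1)$, $r\ge0$. They satisfy the bound, as $\Gamma>\frac12$ on $[1,\infty)$.

\begin{theorem}[{\cite[Theorem~3.1]{KP}}]\label{thm:degree}
In the Bernoulli model, let $D_n$ be the degree of the source, or of the sink, of $G_n$. Then
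\[
  \Prob\{D_n=m\}=\sum_{j=0}^{m-1}\binom{m-1}{j}(-1)^{n+j-1}\binom{p(j+1)-1}{n-1},\qquad 1\le m\le n,
\]
and $D_n/n^p$ converges in distribution to $\textup{Mittag-Leffler}(p)$ as $n\to\infty$.
\end{theorem}

\begin{proof}
The degree of either pole changes only if one of its $D_n$ edges is doubled in parallel. Given $G_n$, this has probability $pD_n/n$. The degree then grows by one, which multiplies $g_{D_n}(t)$ by $1+t/D_n$. Hence
\[
  \E\big(g_{D_{n+1}}(t)\mid G_n\big)=\Big(1+\frac{pD_n}{n}\cdot\frac{t}{D_n}\Big)g_{D_n}(t)=\Big(1+\frac{pt}{n}\Big)g_{D_n}(t),
\]
and since $D_1=1$ we get $\E\,g_{D_n}(t)=g_n(pt)$.

Setting $k=D_n$ in the second line of \eqref{eqn:negative} and taking expectations gives the stated probabilities, because $g_n(-p(j+1))=(-1)^{n-1}\binom{p(j+1)-1}{n-1}$. By \eqref{eqn:positive}, the polynomial $m^r-r!\,g_m(r)$ in $m$ is a linear combination of $g_m(0),\dots,g_m(r-1)$. Therefore
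\[
  \E(D_n^r)=r!\,g_n(pr)+O\big(n^{p(r-1)}\big)\sim\frac{r!}{\Gamma(rp+1)}\,n^{rp},
\]
and the method of moments applies.
\end{proof}

\subsection{Length of a random source-to-sink path}

Let $L_n$ and $L_n^{[L]}$ be the lengths of a random path and of the leftmost path in $G_n$, and let $D_n$ now be the degree of the source. With Lemma~\ref{lem:projection}, the preceding proof carries over to two variables.

\begin{theorem}[{cf.\ \cite[Proposition~3.3 and Theorem~3.4]{KP}}]\label{thm:path}
In the Bernoulli model the pairs $(L_n,D_n)$ and $(L_n^{[L]},D_n)$ have the same distribution. For $1\le\ell,m\le n$,
\begin{gather*}
  \Prob\{L_n=m,\,D_n=\ell\}=\sum_{i=0}^{m-1}\sum_{j=0}^{\ell-1}\binom{m-1}{i}\binom{\ell-1}{j}(-1)^{n+i+j-1}\binom{qi+pj}{n-1},\\
  \Prob\{L_n=m\}=\sum_{i=0}^{m-1}\binom{m-1}{i}(-1)^{n+i-1}\binom{q(i+1)-1}{n-1}.
\end{gather*}
As $n\to\infty$, the pair $(L_n/n^q,D_n/n^p)$ converges in distribution to a pair $(L,D)$ whose law is determined by
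\[
  \E(L^rD^k)=\frac{r!\,k!}{\Gamma(qr+pk+1)},\qquad r,k\ge0.
\]
In particular, $L$ has the law $\textup{Mittag-Leffler}(1-p)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:projection} we may take $L_{n+1}$ and $L_n$ to be the lengths of $\Pi'$ and $\Pi$. The length grows by one if the site is an edge of $\Pi$, the degree grows by one if the site is the source, and there are no other changes. These two events are disjoint. By the independence in the lemma, their probabilities given $G_n$ and $\Pi$ are $qL_n/n$ and $pD_n/n$. So the step multiplies $g_{L_n}(s)g_{D_n}(t)$ by a factor with conditional mean
\[
  1+\frac{qL_n}{n}\cdot\frac{s}{L_n}+\frac{pD_n}{n}\cdot\frac{t}{D_n}=1+\frac{qs+pt}{n}.
\]
Since $L_1=D_1=1$, this proves
\begin{equation}\label{eqn:identity}
  \E\big(g_{L_n}(s)\,g_{D_n}(t)\big)=g_n(qs+pt).
\end{equation}
The same argument proves \eqref{eqn:identity} for $L_n^{[L]}$, because the leftmost path of $G_{n+1}$ projects to the leftmost path of $G_n$, which is determined by $G_n$.

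Now expand $\mathbf 1_{\{L_n=m\}}\mathbf 1_{\{D_n=\ell\}}$ by \eqref{eqn:negative} and take expectations. At $s=-1-i$ and $t=-1-j$ the right side of \eqref{eqn:identity} is
\[
  g_n(-1-qi-pj)=(-1)^{n-1}\binom{qi+pj}{n-1},
\]
so both pairs have the stated distribution. Expanding only the first indicator, with $t=0$, gives the formula for $\Prob\{L_n=m\}$.

Finally, by \eqref{eqn:positive}, the difference $L_n^rD_n^k-r!\,k!\,g_{L_n}(r)g_{D_n}(k)$ is a fixed linear combination of products $g_{L_n}(i)g_{D_n}(j)$ with $0\le i\le r$, $0\le j\le k$ and $(i,j)\ne(r,k)$. Each of them has mean $g_n(qi+pj)=o(n^{qr+pk})$. Thus
\[
  \E(L_n^rD_n^k)\sim\frac{r!\,k!}{\Gamma(qr+pk+1)}\,n^{qr+pk}.
\]
The constant is at most $2(r+k)!$, so the method of moments applies.
\end{proof}

\begin{remark}
The joint limit law is not stated in~\cite{KP}. Its components are negatively correlated, since $\E(LD)=1$, whereas $\E(L)\,\E(D)=1/(\Gamma(1+q)\Gamma(1+p))>1$.
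\end{remark}

\section{Binary saturation edge-duplication growth model\label{sec:binary}}

\subsection{An urn with two types}

In the binary model the \emph{type} of an edge $(x,y)$ is the out-degree of $x$, which is $1$ or $2$. We shall see that the edges of a random path, and also the edges entering the sink, are counted by an urn of the following kind.

At time $n$ the urn holds $A_n$ balls of type $1$ and $B_n$ balls of type $2$, starting from $(A_1,B_1)=(1,0)$. In the step from $n$ to $n+1$ at most one ball is selected, each ball with probability $1/n$. A selected ball of type $k$ is replaced by one or two balls according to a fixed rule. We record the rule by the monomial $f_k(u,v)=u^iv^j$ if $i$ of the new balls have type $1$ and $j$ have type $2$. The total $S_n:=A_n+B_n$ satisfies $1\le S_n\le n$.

\begin{proposition}\label{prop:urn}
Let $\lambda>0\ge\mu$. Let $a=\sum_r a_rw^r$ and $b=\sum_r b_rw^r$ be formal power series with $a_0=b_0=1$ and $a_1,b_1>0$, whose coefficients grow at most exponentially. Suppose that
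\begin{equation}\label{eqn:system}
  a+\lambda wa'=f_1(a,b),\qquad b+\lambda wb'=f_2(a,b),
\end{equation}
and that $Y_n:=(1-a_1)A_n+(1-b_1)B_n$ satisfies
\begin{equation}\label{eqn:drift}
  \E(Y_{n+1}-Y_n\mid A_n,B_n)=\frac{\mu}{n}\,Y_n .
\end{equation}
Then $\E(S_n)=a_1g_n(\lambda)+(1-a_1)g_n(\mu)\sim a_1n^\lambda/\Gamma(\lambda+1)$, and $S_n/n^\lambda$ converges in distribution to the unique law with moments $r!\,a_r/\Gamma(r\lambda+1)$, $r\ge0$.
\end{proposition}

\begin{proof}
Put $M_n:=a^{A_n}b^{B_n}$. By \eqref{eqn:system}, selecting a ball multiplies $M_n$ by $1+\lambda wa'/a$ or by $1+\lambda wb'/b$, according to its type. Hence
\[
  \E(M_{n+1}\mid A_n,B_n)=M_n+\frac{\lambda w}{n}\Big(A_n\frac{a'}{a}+B_n\frac{b'}{b}\Big)M_n=M_n+\frac{\lambda}{n}\,wM_n'.
\]
So the step multiplies the expected coefficient of $w^r$ by $1+r\lambda/n$. As $M_1=a$,
\begin{equation}\label{eqn:coefficient}
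  \E\big([w^r]M_n\big)=a_r\,g_n(r\lambda).
\end{equation}

Write $S_n=X_n+Y_n$ with $X_n:=a_1A_n+b_1B_n=[w]M_n$. The formula for $\E(S_n)$ follows from \eqref{eqn:drift} and \eqref{eqn:coefficient}. Its asymptotic form follows from \eqref{eqn:positive}, since $g_n(\mu)$ is bounded.

Expanding $M_n=\exp(A_n\log a+B_n\log b)$ shows that $r!\,[w^r]M_n-X_n^r$ is a fixed polynomial in $A_n,B_n$ of degree less than $r$. It is $O(X_n^{r-1})$, because $1\le S_n\le X_n/\min(a_1,b_1)$. By \eqref{eqn:coefficient} and induction on $r$,
\[
  \E(X_n^r)=r!\,a_r\,g_n(r\lambda)+O\big(n^{(r-1)\lambda}\big).
\]
So $X_n/n^\lambda$ has the stated limit law, by the method of moments.

It remains to discard $Y_n$. The increment $Y_{n+1}-Y_n$ is bounded by a constant $C$ and vanishes unless a ball is selected. Thus \eqref{eqn:drift} gives
\[
  \E(Y_{n+1}^2)\le\Big(1+\frac{2\mu}{n}\Big)\E(Y_n^2)+\frac{C^2\,\E(S_n)}{n}\le\E(Y_n^2)+O(n^{\lambda-1}).
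\]
Hence $\E(Y_n^2)=O(n^\lambda)$, and $Y_n/n^\lambda\to0$ in probability.
\end{proof}

In both applications the coefficients come from a sequence with $0<c_1<1$ and $0<c_r\le2\sum_{k=1}^{r-1}c_kc_{r-k}$ for $r\ge2$. Induction with the recurrence of the Catalan numbers $\mathrm{Cat}_r$ gives $c_r\le2^{r-1}\mathrm{Cat}_{r-1}\le8^r$, so the growth condition of the proposition will hold.

\subsection{Length of a random source-to-sink path}

Let $\phi=(\sqrt5-1)/2$, so that $\phi^2+\phi=1$ and $\sqrt5=1+2\phi$.

\begin{theorem}[{\cite[Theorem~4.1]{KP}}]\label{thm:binary_path}
In the binary model the length $L_n$ of a random path in $G_n$ satisfies
\[
  \E(L_n)=\frac{1+\phi}{\sqrt5}\binom{n+\phi-1}{n-1}+\frac{\phi}{\sqrt5}\binom{n-\phi-2}{n-1}\sim\frac{1+\phi}{\sqrt5}\cdot\frac{n^\phi}{\Gamma(\phi+1)}.
\]
Moreover, $L_n/n^\phi$ converges in distribution to the unique law with moments $r!\,c_r/\Gamma(r\phi+1)$, where $c_0=1$, $c_1=\frac{3+\phi}{5}=\frac{1+\phi}{\sqrt5}$ and
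\[
  c_r=\frac{1}{(r-1)\phi\,((r+1)\phi+1)}\sum_{k=1}^{r-1}(k\phi+1)c_kc_{r-k},\qquad r\ge2.
\]
\end{theorem}

\begin{proof}
Let $A_n$ and $B_n$ count the edges of the two types on the path, and compare $\Pi'$ with $\Pi$ as in Lemma~\ref{lem:projection}. If the site is the initial node of an edge of $\Pi$ of type $1$, that edge becomes one of type $2$. If the site is an edge of $\Pi$ of type $2$, it is replaced by one edge of each type. By the lemma, each of these sites has probability $1/n$ given $G_n$ and $\Pi$. No other site changes the counts. By induction on $n$, the pair $(A_n,B_n)$ therefore has the same law as in the urn with $f_1=v$ and $f_2=uv$.

Take $\lambda=\phi$, $a_r=c_r$ and $b_r=(r\phi+1)c_r$. The first equation of \eqref{eqn:system} holds by definition. The second says that, for $r\ge1$,
\[
  \big((r\phi+1)^2-(r\phi+1)-1\big)c_r=\sum_{k=1}^{r-1}(k\phi+1)c_kc_{r-k}.
\]
This is true, because the factor on the left equals $(r-1)\phi((r+1)\phi+1)$.

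Here $Y_n=\frac{\phi}{\sqrt5}(A_n-\phi B_n)$. The two replacements change $A_n-\phi B_n$ by $-(1+\phi)$ and by $1=(1+\phi)\phi$, respectively. So \eqref{eqn:drift} holds with $\mu=-1-\phi$, and Proposition~\ref{prop:urn} gives all assertions.
\end{proof}

\begin{remark}
The relation $n\binom{n+s-1}{n}=s\binom{n+s-1}{n-1}$ turns this exact formula for $\E(L_n)$ into the one in~\cite{KP}. The asymptotic formula in the arXiv version of~\cite{KP} has $\Gamma(\phi)$ in place of $\Gamma(\phi+1)$. This is a misprint, as the exact formula and the first moment of the limit stated there both show.
\end{remark}

\subsection{Degree of the sink}

The source has degree $2$ for all $n\ge2$, so only the sink is of interest.

\begin{theorem}[{\cite[Theorem~4.2]{KP}}]\label{thm:binary_degree}
Let $\lambda=\sqrt2-1$. In the binary model the degree $D_n$ of the sink of $G_n$ satisfies
\[
  \E(D_n)=\frac{1+\sqrt2}{2}\binom{n+\sqrt2-2}{n-1}-\frac{\sqrt2-1}{2}\binom{n-\sqrt2-2}{n-1}\sim\frac{1+\sqrt2}{2}\cdot\frac{n^{\lambda}}{\Gamma(\sqrt2)}.
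\]
Moreover, $D_n/n^\lambda$ converges in distribution to the unique law with moments $r!\,(r\lambda+1)c_r/\Gamma(r\lambda+1)$, where $c_0=1$, $c_1=\frac{1+\sqrt2}{2\sqrt2}$ and
\[
  c_r=\frac{1}{(r\lambda+1)^2-2}\sum_{k=1}^{r-1}c_kc_{r-k},\qquad r\ge2.
\]
\end{theorem}

\begin{proof}
Let $A_n$ and $B_n$ count the edges of the two types entering the sink. Among these, a doubled edge of type $1$ is replaced by two of type $2$, and a doubled edge of type $2$ by one of type $1$. Doubling any other edge has no effect on the counts, since the out-degree of a node changes only when its sole outgoing edge is doubled. This is the urn with $f_1=v^2$ and $f_2=u$.

Take $a_r=(r\lambda+1)c_r$ and $b_r=c_r$. The second equation of \eqref{eqn:system} holds by definition. The first says that $((r\lambda+1)^2-2)c_r=\sum_{k=1}^{r-1}c_kc_{r-k}$ for $r\ge1$. For $r=1$ both sides vanish, and for $r\ge2$ this is the recurrence.

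Here $Y_n=(1-c_1)(B_n-\sqrt2A_n)$. The two replacements change $B_n-\sqrt2A_n$ by $\sqrt2(1+\sqrt2)$ and by $-(1+\sqrt2)$, respectively. So \eqref{eqn:drift} holds with $\mu=-1-\sqrt2$, and Proposition~\ref{prop:urn} completes the proof.
\end{proof}

\end{document}
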